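\documentclass[aps,prd,reprint,nofootinbib,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\def\scr{$\tilde{\tau}_{\text{CR}}$}
\DeclareMathOperator{\Top}{top}

\begin{document}

\title{Exact production-independent flavor observables from same-sign dileptons at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct ratios $\hat N_1$, $\hat N_2$ of weighted, charge-subtracted same-sign dilepton yields that obey $R^2-\hat N_1R+\hat N_2=0$, where $R$ is the ratio of the light-lepton and tau branching fractions of the chargino. For narrow widths and massless visible leptons this is an identity. It holds at any collider energy, in the presence of neutralinos, and inside transverse momentum and rapidity cuts. Spin correlations are included for the cascades of first and second generation squarks. We prove that plain counts cannot have this property in the stau coannihilation chains. For unpolarized charginos and known generic masses, the method also fixes the relative branching fractions and tau polarizations of the individual chains.
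\end{abstract}

\maketitle

\paragraph*{\bf Introduction.}

If the LHC finds supersymmetry (SUSY), the next question will be whether the lightest neutralino accounts for the dark matter. In the stau coannihilation region (\scr) the answer depends on the stau sector, which also controls the flavor of the leptons emitted in chargino decays. One would like to measure this flavor content without first modeling the production of squarks and gluinos.

Same-sign dileptons (SSD) are suited to the task because their standard model background is small. Cannoni, Panella, Pioppi and Santoni~\cite{CPPS} proposed the ratios of SSD counts
\begin{align}
N_1&=\frac{N(e\tau)+N(\mu\tau)}{2N(\tau\tau)}\approx 2R,\nonumber\\
N_2&=\frac{N(ee)+N(\mu\mu)+N(e\mu)}{4N(\tau\tau)}\approx R^2,
\label{old}
\end{align}
where $R=B_l/B_\tau$ is the ratio of the chargino branching fractions into one light flavor and into taus. Their simulation of the constrained minimal supersymmetric model (CMSSM) shows a mild dependence on $\sqrt s$. It also shows that neutralino decays violate Eq.~\eqref{old} by up to 50\%, and that lepton cuts degrade it further.

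Other work addresses parts of this problem. The excess of positive over negative SSD is a known probe of SUSY production~\cite{Baer,Choi}. Kawabata, Shimizu, Sumino and Yokoya~\cite{KSSY} obtained observables that do not depend on the velocity of an unpolarized parent, by folding a free function with the rest-frame spectrum; see also Ref.~\cite{AFK}. Cuts break that invariance, and the lost leptons are restored by simulation~\cite{KSSY2}. The double ratio of Ref.~\cite{DW}, designed for the tau fraction in $W$ decays, cancels detector uncertainties to first order but still depends on production through the acceptance.

In this report we replace Eq.~\eqref{old} by identities in which the neutralino contamination, the effect of the lepton cuts and the dependence on production cancel together. We borrow the folding from Ref.~\cite{KSSY}. The idea of filtering each of two channels with the response of the other is the cross relation of signal processing~\cite{Xu}. We then show that the construction is essentially unique and find what it determines.

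\paragraph*{\bf Observables for the SSD signal.}

We assume narrow widths and CP-conserving decays. The word lepton means $e$, $\mu$ or the visible part of a hadronic tau, all treated as massless. Yields are expected signal yields. Each observed lepton is weighted by the inverse of its efficiency, assumed known and nonzero in the acceptance.

We sort leptons into classes: $c=0$ for $e$ and $\mu$, and $c=1,\dots,d$ for groups of hadronic tau modes. Only $d=1$ and $d=2$ will be needed. A lepton is counted with a factor $\omega_c$, where $\omega_0=1/2$ averages over $e$ and $\mu$, and $\omega_c=1$ otherwise. The acceptance is $p_T>p_c>0$, $|\eta|<\eta_0$.

Write a lepton momentum as $p_Tn$, with $n=(\cosh\eta,\cos\phi,\sin\phi,\sinh\eta)$. If its energy is $E$ in the rest frame of a parent of four-velocity $u$, then
\begin{equation}
p_T=kE,\qquad k=1/(u\cdot n).
\label{doppler}
\end{equation}
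Both $k$ and $n$ are fixed by $u$ and by the rest-frame direction. They do not depend on $E$ or on the flavor. Production therefore rescales all spectra by a common random factor.

For finite signed measures on $(0,\infty)$ with bounded support, define the operator $T$ and the commutative product $*$ by
\begin{align}
(T[G]f)(x,n)&=\int G(dE)\,f(xE,n),\nonumber\\
T[G*G']&=T[G]\,T[G'].
\end{align}
Let $\Top G$ be the upper end of the support of $G$. Titchmarsh's theorem~\cite{Titch}, in the variable $\ln E$, states that for nonzero $G$ and $G'$ the product is nonzero and
\begin{equation}
\Top(G*G')=\Top G\;\Top G'.
\label{titch}
\end{equation}

We make three hypotheses, which are verified for SUSY cascades in the next section.

(H1) Given a set $X$ of production variables, the leptons come from a bounded number of sources that decay independently, each into a bounded number of leptons. All cuts other than the lepton acceptance depend only on $X$. The distribution of $X$ is arbitrary.

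(H2) There are fixed spectra $G^j_c$, $j=1,\dots,d$, such that for each source, each class $c$ and each bounded $f$,
\begin{equation}
\Big\langle\sum_{i\in c}\omega_cq_if(p_{Ti},n_i)\Big\rangle
=\sum_{j=1}^d\int K_j(dk,dn)\,T[G^j_c]f .
\label{H2}
\end{equation}
Here $q_i=\pm1$ is the charge, and the average is over the decay at fixed $X$. The finite signed measures $K_j$ may depend on the source and on $X$, but not on $c$.

(H3) Each source is of one of two kinds. Either it is \emph{neutral}, meaning that its one- and two-lepton inclusive distributions are invariant under reversal of the charges, or no two of its leptons have invariant mass above a fixed $M_*$.

Let $B_l$ and $B_\tau$, both nonzero, be the integrals of $G^1_0$ and $\sum_{c\ge1}G^1_c$. Set $R=B_l/B_\tau$, $g^j_0=G^j_0/B_l$ and $g^j_c=G^j_c/B_\tau$ for $c\ge1$. For $d=1$ define $D_0=g^1_1$ and $D_1=g^1_0$. For $d=2$ define
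\begin{align}
D_0&=g^1_1*g^2_2-g^1_2*g^2_1,\nonumber\\
D_1&=g^1_0*g^2_2-g^1_2*g^2_0,\\
D_2&=g^1_1*g^2_0-g^1_0*g^2_1.\nonumber
\end{align}
In both cases Cramer's rule gives $g^j_0*D_0=\sum_{c\ge1}g^j_c*D_c$, that is,
\begin{equation}
G^j_0*D_0=R\sum_{c\ge1}G^j_c*D_c\qquad\text{for every }j.
\label{cramer}
\end{equation}

Choose a bounded seed function $\varphi(x,n;x',n')$. An ordered pair of leptons in classes $c,c'$ receives the weight
\begin{equation}
W=\omega_c\omega_{c'}\!\int\! D_c(dy)D_{c'}(dy')\,\varphi(yp_T,n;y'p'_T,n').
\label{W}
\end{equation}
Let $Y=\max_c\Top D_c$ and $\Lambda\ge\max_c(p_c\Top D_c)$. We require the seed to vanish unless
\begin{equation}
x,x'>\Lambda,\quad |\eta|,|\eta'|<\eta_0,\quad 2xx'\,n\cdot n'>Y^2M_*^2 .
\label{seed}
\end{equation}
Since $y\le\Top D_c$ in Eq.~\eqref{W}, a pair with $W\ne0$ has $p_T>p_c$, $p'_T>p_{c'}$ and squared mass $2p_Tp'_T\,n\cdot n'>M_*^2$. The sum of $W$ over the accepted pairs thus equals the sum over all pairs.

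Let $S^{ss'}_{AB}$ be the expected sum of $W$ over ordered pairs with charges $s,s'$ and flavors $A,B\in\{l,\tau\}$. Additional leptons are not vetoed. With $\Delta_{AB}=S^{++}_{AB}-S^{--}_{AB}$, our observables are
\begin{equation}
\hat N_1=\frac{2\Delta_{l\tau}}{\Delta_{\tau\tau}},\quad
\hat N_2=\frac{\Delta_{ll}}{\Delta_{\tau\tau}},\quad
\hat N_3=\frac{S^{+-}_{l\tau}-S^{-+}_{l\tau}}{\Delta_{\tau\tau}} .
\end{equation}
For $W=\omega_c\omega_{c'}$, and with the two signs added instead of subtracted, the first two are the ratios in Eq.~\eqref{old}.

\emph{Result 1.} Under (H1)--(H3), for every distribution of $X$ and every seed obeying Eq.~\eqref{seed},
\begin{gather}
\Delta_{ll}-R(\Delta_{l\tau}+\Delta_{\tau l})+R^2\Delta_{\tau\tau}=0,\label{quad}\\
\sum_{s,s'}s\,\big(S^{ss'}_{l\tau}-R\,S^{ss'}_{\tau\tau}\big)=0.\label{lin}
\end{gather}
If the seed is symmetric and $\Delta_{\tau\tau}\ne0$, then
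\begin{equation}
\boxed{\;R^2-\hat N_1R+\hat N_2=0,\qquad R=\tfrac12\hat N_1+\hat N_3\;}
\label{main}
\end{equation}
and hence $\hat N_1^2-4\hat N_2=4\hat N_3^2$.

To prove this, fix $X$ and put $\gamma_0=1$ and $\gamma_c=-R$ for $c\ge1$. For a source $a$ and a sign $s$ define a signed measure on $(x,n)$ by
\begin{equation}
\nu^s_a[f]=\Big\langle\sum_{i\in a,\;q_i=s}\omega_{c_i}\gamma_{c_i}\,(T[D_{c_i}]f)(p_{Ti},n_i)\Big\rangle .
\end{equation}
Equations~\eqref{H2} and \eqref{cramer} give
\begin{equation}
\nu^+_a[f]-\nu^-_a[f]=\sum_j\int K_j\,T\Big[\sum_c\gamma_cG^j_c*D_c\Big]f=0
\label{balance}
\end{equation}
for every bounded $f$, so $\nu^+_a=\nu^-_a$.

By (H1), pairs from two different sources $a,b$ contribute $(\nu^+_a\otimes\nu^+_b-\nu^-_a\otimes\nu^-_b)[\varphi]=0$ to Eq.~\eqref{quad}. Their contribution to Eq.~\eqref{lin} is $((\nu^+_a-\nu^-_a)\otimes\sigma_b)[\varphi]=0$, where $\sigma_b$ is the analogous measure for the taus of $b$, of both charges and without the factor $\gamma_c$.

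Pairs from a single neutral source cancel, because both left-hand sides are odd under charge reversal. Pairs from any other single source have $W=0$ by (H3) and Eq.~\eqref{seed}. Integrating over the selected values of $X$ proves Eqs.~\eqref{quad} and \eqref{lin}. A symmetric seed gives $\Delta_{l\tau}=\Delta_{\tau l}$ and $S^{+-}_{\tau\tau}=S^{-+}_{\tau\tau}$, and Eq.~\eqref{main} follows. This completes the proof.

Changing $\sqrt s$, the jet cuts or the seed moves the point $(\hat N_1,\hat N_2)$ along a fixed straight line. This line is the tangent to the parabola $\hat N_2=\hat N_1^2/4$ at the point $(2R,R^2)$ of Eq.~\eqref{old}. Two samples with $\hat N_1\ne\hat N_1'$ therefore give $R$ from same-sign events alone:
\begin{equation}
R=(\hat N_2-\hat N_2')/(\hat N_1-\hat N_1').
\end{equation}
For Eq.~\eqref{quad}, the mass condition in Eq.~\eqref{seed} is needed only if a non-neutral source can emit two leptons of the same sign.

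Without lepton cuts, and if a chargino gives at most one lepton, Eq.~\eqref{main} holds for plain counts, $W=\omega_c\omega_{c'}$. The proof then uses only $f=1$, that is, total branching fractions. These do not depend on spin, so any polarization is allowed.

As a check, take $\tilde u_L\tilde u_L$ production, with decays to $\chi^+_1$ and $\chi^0_2$ in the ratio $2:1$. Let $B_l=1/4$, $B_\tau=1/2$ and $\chi_2^0\to\tau^+\tau^-\chi^0_1$, and count all taus and all pairs. Equation~\eqref{old} would give $R\approx N_1/2=1/5$. We find instead $(\hat N_1,\hat N_2,\hat N_3)=(2/3,1/12,1/6)$, which satisfies Eq.~\eqref{main} with the true value $R=1/2$.

\paragraph*{\bf Dark matter and the CMSSM.}

In the \scr\ the relic density is set by the small splitting $\Delta m=m_{\tilde\tau_1}-m_{\chi^0_1}$. Its determination from kinematic distributions was studied in Ref.~\cite{Arnowitt}. Within the strict CMSSM this region has since been excluded at 95\% CL by a global fit~\cite{GAMBIT}. It remains a target of searches with nonuniversal soft terms~\cite{Jeanty,ATLAS}, and we use no universality condition below.

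We verify the hypotheses in three settings. In each, the event may also contain any neutral sources, whose masses and decays need not be known. An unpolarized Majorana particle is neutral. Indeed CP reverses its leptons' charges and rest-frame momenta, and the reversal of one or two momenta is undone by a rotation.

\emph{A. Unpolarized charginos} ($d=1$). This is the usual approximation in which sparticle spin correlations are dropped. The non-neutral sources are the $\chi^\pm_1$, of mass $M$, and $X$ contains their momenta and the jets emitted before them. Let $G^1_c=F_c$ be the rest-frame spectrum of net lepton charge in $\chi^+_1$ decay, including $\omega_c$. By isotropy, CP and Eq.~\eqref{doppler}, (H2) holds with $K_1$ the image of $\pm d\Omega^*/4\pi$ in the variables $(k,n)$, where $\Omega^*$ is the rest-frame direction. (H3) holds with $M_*=M-m_{\chi^0_1}$.

If the chargino gives at most one lepton, one can take $M_*=0$. Then $R$ is the ratio of Ref.~\cite{CPPS}, with leptonic tau decays included in $B_l$ and the selected hadronic modes in $B_\tau$. For a seed equal to one on the region \eqref{seed}, the weight is $\omega_c\omega_{c'}$ times a product of the factors
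\begin{equation}
w_l=\int_{E>\Lambda/p_T}\!g^1_1(dE),\qquad w_\tau=\int_{E>\Lambda/p_T}\!g^1_0(dE).
\end{equation}
These lie between 0 and 1: each flavor is given the turn-on curve of the other.

\emph{B. Polarized winos} ($d=2$). A polarized neutralino is not neutral, because its $\ell^+$ and $\ell^-$ spectra differ~\cite{Barr}. Let the non-neutral sources be winos from first and second generation $\tilde q_L$ decays. We assume that $\chi^\pm_1$ and $\chi^0_2$ are degenerate and that each such squark yields them in the same ratio $1:r$. This holds in the wino limit, with $r=1/2$.

Let $X$ contain the squark species and the quark and wino momenta, but not whether the wino is charged. Flavor-blind cuts on these quark jets are then allowed. The quark helicity fixes the wino polarization $\bm P$, which is the same for both charge states. The squarks are scalars, so different winos decay independently at fixed $X$.

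Let $\zeta$ be the projection of $\bm P$ on the rest-frame lepton direction. By rotational invariance and CP, the net charge spectrum per $d\Omega^*/4\pi$ is $\pm F_c+\zeta A_c$ for $\chi^\pm_1$ and $\zeta H_c$ for $\chi^0_2$, with fixed measures $A_c$ and $H_c$. For the wino it is therefore
\begin{equation}
\big[\pm F_c+\zeta\,(A_c+rH_c)\big]/(1+r).
\end{equation}
This is (H2) with $G^1=F$ and $G^2=A+rH$. The ratio $R$ is the same as in A, and (H3) holds with $M_*=M-m_{\chi^0_1}$.

\emph{C. Arbitrary mixing} ($d=2$). If no cut is placed on the jets from squark decay, the squarks themselves can be the sources. Suppose that the non-neutral ones are $\tilde u_L$, $\tilde d_L$, their antiparticles, and second generation copies with the same decays. Let $G^1$ and $G^2$ be the net charge spectra in the $\tilde u_L$ and $\tilde d_L$ rest frames. Scalars decay isotropically, so (H2) holds, with all spin correlations and heavier states included in $G^{1,2}$. For $M_*$ we take the largest dilepton mass in one cascade. Majorana daughters do not contribute to the integral of $G^1_c$. Hence $R$ is the $\chi_1^+$ ratio if $\tilde u_L\to d\chi^+_2$ is absent, and the inclusive ratio of $\tilde u_L$ otherwise.

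The spectra needed in A and B are elementary. Let $m$ be the mass of the intermediate slepton. The chain $\chi^+_1\to\ell^+\tilde\nu$, $\tilde\nu\to\nu\chi^0_1$ gives a line at $E_0=(M^2-m^2)/2M$. The chain $\chi^+_1\to\nu\tilde\ell^+$, $\tilde\ell^+\to\ell^+\chi^0_1$ gives a flat box between
\begin{equation}
E_-=\frac{m^2-m^2_{\chi^0_1}}{2M}\quad\text{and}\quad E_+=\frac{M^2}{m^2}E_- .
\end{equation}
In the wino limit the visible lepton of the first chain and the slepton of the second are distributed as $1+\bm P\cdot\hat{\bm p}$. Thus $A$ contains the line, and the box multiplied by the cosine of the lepton--slepton angle,
\begin{equation}
\cos\theta=\frac{M^2+m^2-2M^2E_-/E}{M^2-m^2}.
\end{equation}
The decay $\chi^0_2\to\ell\tilde\ell$ contributes both terms to $H$. Each term carries its branching fraction, and taus are folded with their decay spectra.

Two tau classes are enough to make the $d=2$ weights nontrivial. Take the $\pi$ and the narrow $\rho$ as classes 1 and 2. In the collinear limit the visible energy fraction $z\in[\kappa,1]$ has density~\cite{BHM}
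\begin{equation}
f_{R,L}(z)\propto1\pm\alpha\,\frac{2z-1-\kappa}{1-\kappa},\qquad\kappa=\frac{m^2_{\pi,\rho}}{m_\tau^2},
\label{frag}
\end{equation}
where $\alpha=1$ for the $\pi$ and $\alpha=(1-2\kappa)/(1+2\kappa)$ for the $\rho$. The labels $R,L$ give the helicity of $\tau^-$ and the opposite helicity of $\tau^+$. In terms of the spectra $G^j_{L,R}$ of the undecayed taus,
\begin{align}
B_\tau^2D_0={}&(f_{1L}*f_{2R}-f_{1R}*f_{2L})\nonumber\\
&*(G^1_L*G^2_R-G^1_R*G^2_L).
\end{align}
The first moments of $f_{R,L}$ are proportional to $1\pm\delta$, with $\delta=\alpha(1-\kappa)/[3(1+\kappa)]$. The first factor thus has a first moment proportional to $\delta_\pi-\delta_\rho\simeq0.33-0.10$, and is nonzero.

By Eq.~\eqref{titch}, $D_0\neq0$ whenever the second factor is nonzero. This happens, for example, in the wino limit of B with taus from the $\tilde\nu_\tau$ and $\tilde\tau_1$ chains, provided $\tilde\tau_1$ decays give some $\tau_R$. The terms with two boxes cancel, and every other term is a box times a line. The highest line comes from $\chi^0_2\to\tau\tilde\tau_1$, since $m_{\tilde\tau_1}<m_{\tilde\nu_\tau}$, and it appears only once.

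\paragraph*{\bf Analysis.}

We first ask whether simpler weights could work. Consider bounded one-lepton weights $a_c(p_T,n)$ that vanish outside the acceptance. Call them \emph{balanced} if the mean of $\sum_i\omega_{c_i}q_ia_{c_i}$ is zero for every source, with any velocity and, in B, any polarization. This is the property used in Eq.~\eqref{balance}.

\emph{Result 2.} In A, B and C the weights are balanced if and only if
\begin{equation}
\psi_j\equiv\sum_cT[G^j_c]a_c=0
\label{psi}
\end{equation}
almost everywhere, for each $j$. No further solutions arise from cancellations between different lepton directions.

Sufficiency follows from Eq.~\eqref{H2}. For necessity we adapt the Fourier--Volterra method used for support theorems on hyperbolic space~\cite{Helgason}. Balance means that $\int d\Omega^*\zeta^\epsilon\psi_j=0$ for all $u$. Here $\epsilon=1$ for the spin term of B, which is isolated by reversing $\bm P$, and $\epsilon=0$ otherwise. Each $\psi_j$ is bounded, and vanishes for $|\eta|>\eta_0$ and for $k$ below some $k_0>0$.

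Introduce $\lambda>0$ and transverse vectors $\bm v,\bm w$ by $u^0-u^3=1/\lambda$, $\bm u_T=\bm v/\lambda$ and $\bm w=e^\eta(\cos\phi,\sin\phi)$. With $t=\lambda+|\bm v-\bm w|^2/\lambda$ one has
\begin{equation}
k=\frac{2|\bm w|}{t},\qquad d\Omega^*=k^2d\eta\,d\phi=\frac{4\,d^2w}{t^2}.
\end{equation}
Taking $\bm P$ along the rest-frame direction of the null vector $(1,0,0,1)$ gives $\zeta=1-2\lambda/t$.

The function $\Psi(\bm w,t)=\psi_j/t^2$ has bounded support in $\bm w$ and vanishes for $t>t_0=2e^{\eta_0}/k_0$. Let $\tilde\Psi(\bm\xi,t)$ be its Fourier transform in $\bm w$. Transforming the balance condition in $\bm v$ gives
\begin{equation}
\int_\lambda^{t_0}\!dt\,\tilde\Psi(\bm\xi,t)\,J_0\big(|\bm\xi|\sqrt{\lambda(t-\lambda)}\big)\Big(1-\frac{2\lambda}{t}\Big)^{\epsilon}=0 .
\end{equation}
The kernel is smooth, because $J_0$ is even, and equals $\pm1$ at $t=\lambda$. Differentiating in $\lambda$ yields $|\tilde\Psi(\bm\xi,\lambda)|\le C\int_\lambda^{t_0}|\tilde\Psi(\bm\xi,t)|\,dt$ almost everywhere on each interval $[\lambda_1,t_0]$ with $\lambda_1>0$. Gronwall's inequality gives $\tilde\Psi=0$, which proves Eq.~\eqref{psi}.

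There are three consequences. First, Cramer's rule applied to Eq.~\eqref{psi} gives $T[D_0]a_c=\gamma_cT[D_c]a_0$. Every balanced weight thus takes our form after a common folding with $D_0$. By Titchmarsh's theorem this folding is injective when $D_0\ne0$.

Second, plain counts fail inside cuts. In A, take two $\chi^+_1$ with the same velocity and single-lepton chains. Then $N_1/2$ is the ratio of the accepted one-lepton yields. If it were a constant $R'>0$ for all velocities, the weights $a_0=1$, $a_1=-R'$ in the acceptance would be balanced. Equation~\eqref{psi} would give
\begin{equation}
F_0(E>p_0/k)=R'F_1(E>p_1/k)
\end{equation}
for almost all $k$, so the two spectra would have the same shape up to scale. This is impossible when $\chi_1^+\to l^+\tilde\nu$ is open, because $F_0$ has a line and $F_1$ has none.

Third, some relation like that of B is needed. If charginos and neutralinos had unrelated rates and polarizations, Eq.~\eqref{psi} would hold for $F$, $A$ and $H$ separately. With three classes and a nonzero determinant of these spectra, the only balanced weight would be zero.

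We next ask what the identities determine, given that the weights depend on the decay spectra. We work in A with single-lepton chains. A trial model point supplies spectra $F'_c$, and so its own weights, $\Lambda$ and $R'$.

The proof of Eq.~\eqref{lin} allows any charge-blind weight for the second lepton, which we fix once and for all. For the first lepton we use the seed $f(x)\,\theta(\eta_0-|\eta|)$, with $f$ bounded and zero for $x\le\Lambda$. Neutral sources cancel for any weights. By Eq.~\eqref{H2}, the left-hand side of Eq.~\eqref{lin} for the trial point is
\begin{equation}
\frac1{B'_\tau}\int(K*\Gamma)(dx)f(x),\quad\Gamma=F_0*F'_1-F_1*F'_0 .
\end{equation}
Here $K(dk)$ is the excess of $\chi^+_1$ over $\chi^-_1$ as a distribution in $k$, weighted by the second lepton. We assume $K\ne0$ and put $k_*=\Top K$, which is finite at finite $\sqrt s$. By Eq.~\eqref{titch}, the trial point passes the test for all $f$ if and only if
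\begin{equation}
\Gamma=0\quad\text{on}\quad(\Lambda/k_*,\infty).
\label{pass}
\end{equation}
Production enters this criterion only through $k_*$.

Now label the slepton chains by $\alpha$, with degenerate $e$ and $\mu$ chains merged. Let $P_\alpha$ be the normalized line or box and $E_\alpha=\Top P_\alpha$. Suppose that light and tau chains are both present, with largest endpoints $\bar E_l$ and $\bar E_\tau$, and put $\varrho=\max(\bar E_l/\bar E_\tau,\bar E_\tau/\bar E_l)$. We use a common threshold $p$ and $\Lambda=p\max(\bar E_l,\bar E_\tau)$, with the $\pi$ and $\rho$ modes in one class.

\emph{Result 3.} Suppose that these chains saturate the leptonic decays, that the masses are known and generic, and that $k_*E_\alpha>\varrho p$ for every chain. Then a trial point passes if and only if it has the true tau polarization in every chain and the true branching fractions up to a common factor.

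To see this, write $F_0=\sum_\alpha P_\alpha*\ell_\alpha$ and $F_1=\sum_\alpha P_\alpha*h_\alpha$. A light chain has $\ell_\alpha=b_\alpha\delta(z-1)$ with $b_\alpha>0$, and $h_\alpha=0$. For a tau chain, $\ell_\alpha$ and $h_\alpha$ are combinations of the leptonic and hadronic tau decay spectra, whose coefficients are the branching fractions into the two helicities. Then
\begin{equation}
\Gamma=\sum_{\alpha\le\beta}P_\alpha*P_\beta*Z_{\alpha\beta},
\end{equation}
where the $Z_{\alpha\beta}$ lie in a finite-dimensional space that does not depend on the sparticle masses.

Measures with different tops are linearly independent, so $\Top Z_{\alpha\beta}$ can take only finitely many values. By \emph{generic} we mean that the possible numbers $E_\alpha E_\beta\Top Z_{\alpha\beta}$ of different pairs never coincide. This excludes finitely many hypersurfaces in the space of masses. The highest nonzero term of $\Gamma$ then cannot cancel, and Eq.~\eqref{pass} forces every term with top above $\Lambda/k_*$ to vanish.

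For a light chain $\alpha$ and a tau chain $\beta$ we have $Z_{\alpha\beta}=b_\alpha h'_\beta-b'_\alpha h_\beta$. By Eq.~\eqref{frag} the two helicity spectra are linearly independent near $z=1$, so this measure is zero or has top 1. Hence
\begin{equation}
b_\alpha h'_\beta=b'_\alpha h_\beta\quad\text{whenever}\quad k_*E_\alpha E_\beta>\Lambda .
\end{equation}
Our hypothesis gives this inequality when $\alpha$ is the hardest light chain, and also when $\beta$ is the hardest tau chain. The first choice shows that $h'_\beta=Ch_\beta$ for all $\beta$, with one constant $C$. The second gives $b'_\alpha=Cb_\alpha$ for all light $\alpha$. Conversely, proportional spectra give $\Gamma=0$. This proves Result 3.

The threshold condition is optimal up to the factor $\varrho$, since a chain with $k_*E_\alpha<p$ contributes nothing to the tested charge excess. The soft $\tilde\tau_1$ chain has $E_\alpha\simeq M\Delta m/m_{\tilde\tau_1}$, so it is reached through boosted charginos.

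In the ideal limit the two ratios in Eq.~\eqref{old} measure a single number, because $N_2=N_1^2/4$. Result 3 separates the terms of the sums that define $R$. It gives, for instance, the tree-level quantity
\begin{equation}
\frac{B(\tilde\tau_1\nu)}{B(\tilde l_L\nu)}
\Big(\frac{M^2-m^2_{\tilde l_L}}{M^2-m^2_{\tilde\tau_1}}\Big)^{2}
=\Big|\cos\theta_{\tilde\tau}-Y_\tau\frac{U_{12}}{U_{11}}\sin\theta_{\tilde\tau}\Big|^2 ,
\end{equation}
where $U$ is the chargino mixing matrix and $Y_\tau=m_\tau/(\sqrt2m_W\cos\beta)$. The stau mixing angle $\theta_{\tilde\tau}$ is driven by $m_\tau(A_\tau-\mu\tan\beta)$. This is a constraint on $\tan\beta$ that needs no production model.

\paragraph*{\bf Comments and summary.}

The identities require a charge asymmetry. In $pp$ collisions the valence quarks supply it, but pure gluino pair production gives $\Delta_{\tau\tau}=0$ and no information. Non-neutral sources other than those listed, such as third generation cascades of polarized gluinos, must be vetoed or subtracted.

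A cut on missing transverse energy depends on the leptons and violates (H1). It must be replaced by a cut on the jets described by $X$, for example on their total transverse momentum. Finite widths and the visible tau mass give corrections, and the latter matter when $\Delta m$ approaches $m_\tau$.

Results 1 and 2 include spin correlations in settings B and C, where the weights also use the neutralino decays. Result 3 is proved only for unpolarized charginos. All our statements concern expected yields. We have performed no simulation and claim no luminosity reach; the subtraction and the weights will cost statistical precision.

In summary, the approximate SSD relations of Ref.~\cite{CPPS} have the exact counterpart \eqref{main}, which holds inside lepton cuts and in the presence of neutralinos. Cross sections, parton densities and $\sqrt s$ drop out of it. A point of the $(m_{1/2},\tan\beta)$ plane, or of a more general model obeying (H1)--(H3), can therefore be tested against an SSD excess using only its decay spectra.

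\end{document}
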